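# A short proof that monotone projected model counting is complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haak, Kontinen, Müller, Vollmer and Yang proved that counting the models of a monotone, existentially quantified CNF formula is complete for #·NP under Turing reductions. With the all-zero assignment omitted, the problem is also complete for the counting class of dependence logic under first-order reductions. We give short direct proofs of both statements. The first follows from one identity: a formula with $n$ free variables and $k$ models can be turned into a monotone formula with exactly $3^n-2^n+k$ models. The second follows from the definition of team semantics, without normal forms or second-order logic.

## 1. The theorem and earlier proofs

A *$\Sigma_1\mathrm{CNF}$ formula* has the form
$$\Phi(x_1,\dots,x_n)=\exists y_1\dots\exists y_\ell\ \bigwedge_j C_j,$$
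where the $C_j$ are clauses over the listed Boolean variables. A *model* is an assignment to the free variables $x_i$ that makes $\Phi$ true. Write $\#\Phi$ for the number of models, and $\#_*\Phi$ for the number of models other than the all-zero assignment.

The formula belongs to $\Sigma_1\mathrm{CNF}^-$ if its free variables occur only negatively. Bound variables may occur with either sign. Given such a formula, the problems $\#\Sigma_1\mathrm{CNF}^-$ and $\#\Sigma_1\mathrm{CNF}^-_*$ ask for $\#\Phi$ and $\#_*\Phi$, respectively.

A function $f$ is in $\#{\cdot}\mathrm{NP}$ if there are $L\in\mathrm{NP}$ and a polynomial $p$ such that
$$f(w)=|\{u:\ |u|\le p(|w|),\ (w,u)\in L\}|.$$
The class $\#\mathrm{FO}({=}(\dots))^{\mathrm{team}}$ consists of the functions that count the nonempty teams satisfying a fixed formula of dependence logic. Section 3 recalls the definitions.

**Theorem** (Haak, Kontinen, Müller, Vollmer and Yang [6]).

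**(a)** *The problems $\#\Sigma_1\mathrm{CNF}^-$ and $\#\Sigma_1\mathrm{CNF}^-_*$ are $\#{\cdot}\mathrm{NP}$-complete under polynomial-time Turing reductions.*

**(b)** *The problem $\#\Sigma_1\mathrm{CNF}^-_*$ is complete for $\#\mathrm{FO}({=}(\dots))^{\mathrm{team}}$ under first-order reductions.*

### Earlier proofs

The proof of (a) in [6] adapts Valiant's reductions [14]. It is a chain of six reductions that carries an auxiliary quantified formula through cycle covers, perfect matchings and arbitrary matchings. One step makes polynomially many oracle calls and solves a linear system. A seventh reduction handles the all-zero assignment.

For (b), membership is deduced in [6] from the Kontinen–Väänänen characterization of dependence logic by existential second-order logic [9]. Hardness uses a normal form for dependence logic [13] and an arithmetical numbering of clauses. These descriptions follow the full arXiv version of [6]; I have not seen the text of the journal version.

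There are two other routes to (a).

- Toda and Watanabe [12] reduce all of #PH to #P. One can combine this with the #P-hardness of monotone #2SAT [14], but the difficulty then lies in their theorem. The simpler reductions to #2SAT now available [1, 10] concern quantifier-free formulas, and their inclusion–exclusion over clauses does not commute with existential quantification.
- Laakkonen, Meichanetzidis and van de Wetering [10, Lemma 5] remove negations with gadgets that give unwanted assignments weight $0$ modulo $2^{n+1}$. They do not consider quantifiers, but their gadget can be adapted to the free variables of $\Phi$, at the cost of $\Theta(n^2)$ new variables.

### What is new

We prove (a) with one unweighted gadget, which adds $2n$ variables and $3n$ binary clauses. There is no interpolation, cancellation or modular arithmetic. The gadget handles both problems at once and gives a stronger conclusion:

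> Every function in $\#{\cdot}\mathrm{NP}$ can be computed by one query to either problem, followed by the subtraction of a number that depends only on the input length.

For (b), membership is shown by one explicit formula with two dependence atoms. Hardness is shown by writing the semantic rules as three kinds of clauses. Apart from the usual Cook–Levin simulation, neither part uses any earlier completeness or expressiveness theorem.

Several ingredients are familiar. Making a function monotone by prescribing its values off one layer is the idea behind slice functions [2]. Roune and Sáenz-de-Cabezón [11] attach a triangle to each variable, as we do, but use it to cancel partial assignments in a signed sum. We accept all partial assignments, because their number is known. Enforcing consistent truth values by a dependence atom goes back to Jarmo Kontinen [8]. The clauses of Section 5 express Grädel's model-checking game [5], and similar translations appear in [4, 6].

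## 2. Proof of (a)

Let $\Phi(x)=\exists y\bigwedge_j C_j$ be a $\Sigma_1\mathrm{CNF}$ formula with $n\ge1$ free variables. Take new variables $x_i'$ and $z_i$ for $1\le i\le n$. Obtain $C_j'$ from $C_j$ by replacing each positive literal $x_i$ by $\neg x_i'$. Let
$$\Delta_i=(\neg x_i\vee\neg x_i')\wedge(\neg x_i\vee\neg z_i)\wedge(\neg x_i'\vee\neg z_i),$$
which says that at most one of $x_i,x_i',z_i$ is true. Define
$$\Psi(x,x')=\exists y\,\exists z\ \Big[\bigwedge_{i=1}^n\Delta_i\ \wedge\ \bigwedge_j\big(C_j'\vee z_1\vee\dots\vee z_n\big)\Big].$$
The free variables $x,x'$ occur only negatively, so $\Psi\in\Sigma_1\mathrm{CNF}^-$.

**Lemma 1.** *We have $\#\Psi=3^n-2^n+\#\Phi$, and the all-zero assignment is a model of $\Psi$.*

*Proof.* Classify the assignments by the values of the pairs $(x_i,x_i')$.

1. *Some pair is $(1,1)$.* Then its $\Delta_i$ fails, so the assignment is not a model.
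2. *No pair is $(1,1)$, and some pair is $(0,0)$.* Set $z_i=1$ for one such pair and set the other $z$'s to $0$. All clauses hold, so the assignment is a model. There are $3^n-2^n$ assignments of this kind, including the all-zero one.
3. *Every pair is $(0,1)$ or $(1,0)$.* Then $\bigwedge_i\Delta_i$ holds exactly when all $z_i$ are $0$, and each $C_j'$ has the same value as $C_j$. So $(x,x')$ is a model of $\Psi$ exactly when $x$ is a model of $\Phi$. Since $x$ determines $x'$, this case contributes $\#\Phi$ models. ∎

Both counting problems lie in $\#{\cdot}\mathrm{NP}$, because a model can be verified by guessing the bound variables.

For hardness, let $f$ be given by $L$ and $p$, and let $w$ be an input. Put $n=p(|w|)+1$, and encode each word $u$ of length less than $n$ injectively as $u10\cdots0\in\{0,1\}^n$.

Apply the usual Cook–Levin construction [3]. In polynomial time, build a circuit that reads $x\in\{0,1\}^n$ and a certificate, and accepts if $x$ encodes a word $u$ and the certificate proves $(w,u)\in L$. Let $y$ consist of the certificate bits and one variable for each gate. Write clauses saying that every gate is evaluated correctly and the output is $1$. Quantifying $y$ gives a $\Sigma_1\mathrm{CNF}$ formula $\Phi(x)$ with $\#\Phi=f(w)$.

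By Lemma 1,
$$f(w)\;=\;\#\Psi-(3^n-2^n)\;=\;\#_*\Psi-(3^n-2^n-1).$$
This proves (a), in the stronger one-query form. ∎

**Remark.** Splitting long clauses with fresh bound variables changes neither the models nor the signs of the free variables. So (a) also holds for clauses of at most three literals. Negating all literals gives the corresponding result for formulas whose free variables occur only positively.

## 3. Definitions for (b)

We use the conventions of [6]. Structures $\mathcal A$ are finite and relational, with nonempty universe $A=\{0,\dots,|A|-1\}$ and built-in $\le,+,\times$.

**Dependence logic.** Formulas are built from first-order literals and dependence atoms ${=}(\bar y,z)$ using $\wedge,\vee,\forall,\exists$. A *team* is a set of assignments into $A$ with a common domain of variables. With $\mathcal A$ understood, a team $X$ satisfies

- a literal, if every $s\in X$ does;
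- ${=}(\bar y,z)$, if any two members of $X$ that agree on $\bar y$ also agree on $z$;
- $\psi_1\wedge\psi_2$, if it satisfies both conjuncts;
- $\psi_1\vee\psi_2$, if $X=X_1\cup X_2$ with $X_i$ satisfying $\psi_i$;
- $\forall y\,\theta$, if $\{s[a/y]:s\in X,\ a\in A\}$ satisfies $\theta$;
- $\exists y\,\theta$, if $\{s[a/y]:s\in X,\ a\in G(s)\}$ satisfies $\theta$ for some choice of nonempty sets $G(s)\subseteq A$.

By an immediate induction, a team satisfies a first-order formula exactly when each of its members does.

For a formula $\varphi(\bar x)$, let $f_\varphi(\mathcal A)$ be the number of nonempty teams with domain $\bar x$ that satisfy $\varphi$. The functions $f_\varphi$ form the class $\#\mathrm{FO}({=}(\dots))^{\mathrm{team}}$.

**First-order reductions.** Such a reduction from $f$ to $g$ consists of fixed first-order formulas that define, in each input $\mathcal A$, a structure $I(\mathcal A)$ on a set of $k$-tuples, with $f(\mathcal A)=g(I(\mathcal A))$.

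**Boolean formulas as structures.** A $\Sigma_1\mathrm{CNF}^-$ formula is encoded as $(A,F,B,P,N)$. The sets $F$ and $B$ hold the free and the bound variables, and $K=A\setminus(F\cup B)$ is the set of clauses. The relations $P(c,v)$ and $N(c,v)$ say that $v$ occurs in $c$ positively and negatively, respectively. A structure is a valid encoding when
$$F\cap B=\varnothing,\qquad P\subseteq K\times B,\qquad N\subseteq K\times(F\cup B).$$
Let $\omega$ be a first-order sentence expressing these conditions. Invalid inputs have count $0$.

## 4. Proof of (b): membership

Identify a Boolean assignment with its set of true variables, and a team with domain $\{t\}$ with a subset $T\subseteq A$. The empty team then corresponds to the all-zero assignment. Put
$$\delta(t)=\omega\wedge F(t)\wedge\forall c\,\exists v\,\exists b\ \big({=}(c,v)\wedge{=}(v,b)\wedge\eta\big),$$
where
$$\eta=F(c)\vee B(c)\vee\big(P(c,v)\wedge b=v\big)\vee\big(N(c,v)\wedge b\ne v\wedge v\ne t\big).$$
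Informally, each clause $c$ selects a variable $v$ that satisfies it, and $b=v$ records that $v$ is true.

Let $T$ be nonempty. The first two conjuncts of $\delta$ say that the encoding is valid and $T\subseteq F$, so assume this. By the semantic rules, the last conjunct says:

$(*)$ There are functions $g,h\colon A\to A$ such that $\eta$ holds for all $t\in T$ and $c\in A$, with $v=g(c)$ and $b=h(v)$.

We show that $(*)$ holds exactly when $T$ is a model of the encoded formula.

Suppose $(*)$ holds. Extend $T$ to the assignment $M=T\cup\{v\in B:h(v)=v\}$. Let $c$ be a clause and $v=g(c)$.

- If $h(v)=v$, then $\eta$ gives $P(c,v)$. Hence $v\in B$, and so $v\in M$.
- If $h(v)\neq v$, then $\eta$ gives $N(c,v)$ and $v\ne t$ for all $t\in T$. Hence $v\notin M$.

In both cases $M$ satisfies $c$.

Conversely, suppose $M\subseteq F\cup B$ satisfies all clauses and $M\cap F=T$. For each clause $c$, let $g(c)$ be the variable of a true literal of $c$, and define $g$ arbitrarily elsewhere. Fix $t_0\in T$. Put $h(v)=v$ for $v\in M$ and $h(v)=t_0$ otherwise. Then $h(v)=v$ exactly when $v\in M$, and every $v\notin M$ differs from all $t\in T$. So $(*)$ holds.

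Therefore $f_\delta=\#\Sigma_1\mathrm{CNF}^-_*$. ∎

## 5. Proof of (b): hardness

Fix any formula $\varphi(\bar x)$ of dependence logic, and let $\mathcal A$ be the input structure.

A *position* is a pair $(\psi,s)$. Here $\psi$ is a node of the syntax tree of $\varphi$, and $s$ assigns elements of $A$ to $\bar x$ and to the variables quantified strictly above $\psi$. Successors of positions are defined as follows.

- If $\psi$ is $\psi_1\wedge\psi_2$ or $\psi_1\vee\psi_2$, the successors of $(\psi,s)$ are $(\psi_1,s)$ and $(\psi_2,s)$.
- If $\psi$ is $\forall y\,\theta$ or $\exists y\,\theta$, they are the positions $(\theta,s[a/y])$ for $a\in A$.

Write $u\to v$ if $v$ is a successor of $u$. Regard the positions as Boolean variables, and take the following clauses.

1. $\neg u\vee v$, whenever $u$ is at a $\wedge$- or $\forall$-node and $u\to v$.
2. $\neg u\vee\bigvee_{u\to v}v$, whenever $u$ is at a $\vee$- or $\exists$-node.
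3. $\neg u\vee\neg v$, whenever $u=(\alpha,s)$ and $v=(\alpha,s')$ are at the same leaf $\alpha$ and the team $\{s,s'\}$ does not satisfy $\alpha$. Here $s=s'$ is allowed.

Leave the root positions $(\varphi,s)$ free and quantify all other positions existentially. Call the resulting formula $\Gamma_{\mathcal A}$. A root position is never a successor, so it occurs only negatively. Thus $\Gamma_{\mathcal A}\in\Sigma_1\mathrm{CNF}^-$.

**Lemma 2.** *A team $X$ with domain $\bar x$ satisfies $\varphi$ if and only if $\{\varphi\}\times X$ is a model of $\Gamma_{\mathcal A}$. Consequently $f_\varphi(\mathcal A)=\#_*\Gamma_{\mathcal A}$.*

*Proof.* Suppose $X$ satisfies $\varphi$. Unfolding the semantic rules from $X_\varphi=X$ gives, at every node $\psi$, a team $X_\psi$ satisfying $\psi$. Make $(\psi,s)$ true exactly when $s\in X_\psi$. Clauses of types 1 and 2 hold by the rules for connectives and quantifiers. Clauses of type 3 hold because every subteam of $X_\alpha$ satisfies the leaf $\alpha$.

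Conversely, let $W$ be the set of true positions in an assignment satisfying all clauses. We show by induction on $\psi$ that every team $Y$ with $\{\psi\}\times Y\subseteq W$ satisfies $\psi$.

- At a leaf, a failure would be witnessed by one or two members of $Y$. Type 3 excludes this.
- At a $\wedge$- or $\forall$-node, type 1 puts all successors of these positions in $W$, and the induction hypothesis applies.
- At $\psi_1\vee\psi_2$, put $Y_i=\{s\in Y:(\psi_i,s)\in W\}$. Type 2 gives $Y=Y_1\cup Y_2$, and $Y_i$ satisfies $\psi_i$ by induction.
- At $\exists y\,\theta$, put $G(s)=\{a:(\theta,s[a/y])\in W\}$ for $s\in Y$. These sets are nonempty by type 2, and the resulting team satisfies $\theta$ by induction.

Taking $\psi=\varphi$ and $Y=X$ finishes the proof. ∎

It remains to check that this construction is a first-order reduction.

**Structures with $|A|\ge2$.** The elements $0$ and $1$ are definable from the order. Code a position $(\psi,s)$ by a fixed-length binary name for $\psi$, followed by the values of $s$, padded with zeros to a common length $r$. The number $r$ depends only on $\varphi$.

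Each of the following conditions on codes is quantifier-free in the constants $0,1$:

- $u$ is a position at a given node;
- $u\to v$, which for each edge of the syntax tree is a conjunction of equalities;
- the side condition of type 3, which says either that a literal fails at $s$ or $s'$, or that $s,s'$ agree on $\bar y$ and differ on $z$.

Take the universe $A^{2r+2}$, and name the variables and clauses as follows.

| Object | Name | Negative variables | Positive variables |
|---|---|---|---|
| variable $u$ | $(0,0,u,u)$ | – | – |
| clause of type 1 | $(0,1,u,v)$ | $u$ | $v$ |
| clause of type 2 | $(1,0,u,u)$ | $u$ | all $v$ with $u\to v$ |
| clause of type 3 | $(1,1,u,v)$ | $u,v$ | none |

The table, together with the conditions above, defines $N$ and $P$ in first-order logic. Let $F$ consist of the names of root positions. Let $B$ consist of all tuples that are neither in $F$ nor names of clauses. Unused tuples thus become bound variables that occur in no clause, which does not affect the count.

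The output universe is a full Cartesian power, ordered lexicographically. So if the built-in relations of the output are also required to be defined, their standard first-order definitions on tuples apply [7].

**Structures with $|A|=1$.** Here the output must also have one element. Every team has at most one member, so all dependence atoms are true. Let $\varphi^\circ$ be $\varphi$ with these atoms replaced by tautologies. Then $f_\varphi(\mathcal A)$ is $1$ if the first-order sentence $\exists\bar x\,\varphi^\circ$ holds, and $0$ otherwise. Output the formula with no clauses and a single variable, which is free if that sentence holds and bound otherwise. Its $\#_*$-value is $1$ or $0$, respectively.

The condition $|A|=1$ is first-order, so the two cases combine into one first-order reduction from $f_\varphi$ to $\#\Sigma_1\mathrm{CNF}^-_*$. Together with Section 4, this proves (b). ∎
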